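# d=3 spin-flop order without a threshold field near percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The site-diluted classical easy-axis antiferromagnet, a model of $Mn_xZn_{1-x}F_2$, is treated rigorously in a field $H$ along the easy axis. For weak anisotropy, transverse antiferromagnetic long-range order exists at low temperature if and only if $0<H<H_{sat}$, where $H_{sat}$ is the saturation field of the undiluted crystal. This field-induced order is enclosed by a true phase boundary. For strong anisotropy the threshold field is still zero, but the ordered range splits into separate windows. The results hold for every concentration $x<1$ above the simple cubic percolation threshold, about $0.312$, on both the simple cubic and the body-centered lattice.

&nbsp;

A uniform field acts on the staggered moment of a diluted uniaxial antiferromagnet (AF) as a random field [1], and in $d=3$ weak random fields leave Ising long-range order (LRO) intact [2]. Less is known about the spin components perpendicular to the field. In the ground state of the pure crystal they order only above a spin-flop field $H_{sf}>0$ [3], about 9 T in $MnF_2$. In $Mn_{0.35}Zn_{0.65}F_2$, Montenegro, Belanger, Slanič and Fernandez-Baca [4] found AF Bragg scattering between about 1 and 7 T with no detectable transition boundary. They attributed it to the field acting on clusters with a sublattice excess. Mean-field theory indicates that exchange disorder splits the spin-flop transition [5]. Transverse order induced by a uniaxial random field was predicted long ago [6] and has been proved for isotropic XY spins in weak fields [7]. Continuous symmetry breaking has also been proved for the zero-field XY model on percolation clusters [8] and for an effective model of a disordered XY bilayer [9]. None of these proofs has an easy axis competing with the order. Here we determine the exact field range of transverse order in a weakly anisotropic diluted AF, and show that dilution lowers its threshold from $H_{sf}$ to zero.

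Sites are labeled by $\mathbb Z^3$. The simple cubic (sc) lattice has neighbor vectors $\pm e_1,\pm e_2,\pm e_3$ and coordination $z=6$. Adding $\pm(e_1+e_2+e_3)$ gives the body-centered (bcc) lattice of the magnetic ions, with $z=8$, in primitive coordinates. Each site of $\Lambda_L=[-L,L]^3$ is independently occupied, with probability $x$, by a classical unit spin. Boundaries are free. We take the XXZ antiferromagnet with anisotropy $\Delta>1$ and $H\ge0$, and rotate one sublattice by $\pi$ about the easy axis. With spins written as $(X_j,Y_j,m_j)$, the energy is

$$E=-\sum_{\langle jk\rangle}(X_jX_k+Y_jY_k)+\Delta\sum_{\langle jk\rangle}m_jm_k-H\sum_jm_j ,\tag{1}$$

where all sums are over occupied sites. For $x=1$ one has $H_{sf}=z\sqrt{\Delta^2-1}$ and $H_{sat}=z(1+\Delta)$, and $MnF_2$ corresponds to $\Delta\approx1.02$. The transverse AF Bragg intensity is

$$I=\liminf_{L\to\infty}|\Lambda_L|^{-2}\Big[\Big\langle\big|\sum_j(X_j+iY_j)\big|^2\Big\rangle\Big],\tag{2}$$

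where $\langle\cdot\rangle$ is the thermal average at $T=1/\beta$ and $[\cdot]$ is the average over dilution. We call a field *ordering* if $I>0$ at all sufficiently low $T>0$. Let $x_c\approx0.312$ be the sc site percolation threshold. On either lattice, for $x_c<x<1$, the following hold.

**Theorem 1.** *Let $1<\Delta<3/2$. Every field $0<H<H_{sat}$ is ordering. If $H=0$, or $H\ge H_{sat}$, or $T>2z$, then $I=0$.*

**Theorem 2.** *For every $\Delta>1$, the fields $0<H\le1$, $H=\Delta$, and $q\Delta<H<q\Delta+1$ with $q=2,\dots,z$ are ordering. If $H$ is at distance at least $(z+1)(z+2)$ from every integer multiple of $\Delta$, transverse correlations decay exponentially at all sufficiently low $T$. Hence for $\Delta\ge2(z+1)(z+2)$ the ordering fields form at least $z+1$ separate windows.*

The proofs of order use five published results.

(a) In an XY model with nonnegative couplings, $\langle\cos(\phi_j-\phi_k)\rangle$ is nonnegative and nondecreasing in every coupling [10]. For a single edge of coupling $K$ we denote it by $\lambda(K)$. It tends to 1 as $K\to\infty$.

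(b) If arbitrary phase shifts are inserted in the interactions of such a model, $|\langle e^{i(\phi_j-\phi_k)}\rangle|$ is at most its value without shifts [11].

(c) There is an integer process $W_t$, with $W_0=0$ and steps $\pm1$, such that $P(W_{t+s}=w\mid W_0,\dots,W_t)\le Cs^{-\alpha}$ for all $t,s,w$, with some $\alpha>1/2$ [12].

(d) For each $p<1$ there is $\epsilon>0$ with the following property [13]. Suppose that 0–1 variables on $\mathbb Z^3$ each equal 1 with conditional probability at least $1-\epsilon$, given those at sup-distance 8 or more. Then they dominate independent variables of density $p$.

(e) For sc site percolation with $x>x_c$, the following has probability tending to 1 as $n\to\infty$ [14]. Any two sites of $\Lambda_{5n}$ that are joined to the boundary of $\Lambda_{10n}$ are joined to each other inside $\Lambda_{10n}$.

On the sc lattice $x_c$ cannot be lowered, since below it all clusters are finite. On the bcc lattice we apply (e) to the sc edges. The same proof reaches the bcc threshold, about $0.246$, given (e) for bcc site percolation. The general result of that kind [15] is stated for bond percolation, so we claim this extension only conditionally.

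We use two elementary facts throughout. Write $X_j+iY_j=r_je^{i\phi_j}$, and put

$$f_j=H-\Delta\sum_{k\sim j}m_k,\qquad G(o,j)=\langle X_oX_j\rangle .$$

Given all the $m_j$, the angles form an XY model with couplings $\beta r_jr_k$. By (a), the conditional mean of $X_oX_j$ is nonnegative. Thus for any bounded function $g$ of the $m$'s,

$$(\inf g)\,G(o,j)\le\langle X_oX_j\,g\rangle\le(\sup g)\,G(o,j).\tag{3}$$

Next, let $U$ be a finite set of occupied sites. Call a configuration on $U$ a *minimizer* if it minimizes $E$ given the adjacent exterior spins. If a closed set $F$ of joint configurations of $U$ and those spins contains no minimizer, then

$$P(F\mid\text{spins outside }U)\le Ce^{-c\beta}\tag{4}$$

uniformly in the exterior, with $c>0$. Indeed, the excess of the energy over its minimum is continuous on a compact space, so it is at least some $2c$ on $F$. By uniform continuity it is at most $c$ on a set of configurations of $U$ whose measure is bounded below.

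We first find local arrangements of vacancies that force spins off the easy axis. A *seed* is an infinite connected set $P$ of sites with a finite subset $U\ni0$, having this property: when exactly the sites of $P$ are occupied, no collinear configuration (all $m_j=\pm1$) is a minimizer on $U$, whatever the exterior spins.

To test a collinear configuration, tilt its spins to $(\sin t\rho_j,\,0,\,m_j\cos t\rho_j)$. The second derivative of $E$ at $t=0$ is

$$Q(\rho)=\sum_{j\in U}m_jf_j\rho_j^2-2\sum_{\langle jk\rangle\subset U}\rho_j\rho_k ,\tag{5}$$

which must be nonnegative at a minimizer. Note also that if one collinear configuration is a minimizer, so is every collinear configuration of no greater energy.

At low fields the seed is a comb whose two halves have opposite sublattice excess, so that the field forces a domain wall between them. Let $0<H\le2\Delta$ and $h=\min(H,\Delta)$, and choose an integer $M>5\Delta/h$. Take for $P$ the line $\mathbb Ze_1$, with a tooth $te_1+e_2$ attached at each base $t$ in

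$$B=\{0,-6,\dots,-6(M-1)\}\cup\{7,13,\dots,7+6(M-1)\}.$$

Let $U$ consist of the teeth and of the line from the first base to the last.

Suppose that a collinear minimizer exists. Optimizing a tooth gives $-|\Delta m_t-H|=\text{const}+hm_t$. Share the Zeeman energy of each line site equally between its two line edges. The collinear energy is then, up to a constant,

$$(2\Delta-H)\,n_{\uparrow\uparrow}+(2\Delta+H)\,n_{\downarrow\downarrow}+h\sum_{t\in B}m_t+E_{end}.\tag{6}$$

Here the $n$'s count parallel neighbors on the line. For a fixed exterior, $E_{end}$ depends only on the two outermost base spins, and $|E_{end}|\le H+2\Delta\le4\Delta$.

If the base spins agree with a single alternating pattern, their sum vanishes, because $M$ bases are even and $M$ are odd. Eq. 6 is then at least $-4\Delta$. With all bases down and one $\uparrow\uparrow$ pair between 0 and 7, it is at most $6\Delta-2Mh<-4\Delta$. So in a minimizer some two consecutive bases are incompatible with alternation, and the segment between them contains a parallel pair.

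Refill this segment with exactly one $\uparrow\uparrow$ pair and no other parallel pair, which does not raise Eq. 6. Counting from the left base, place the pair at positions $2,3$ if that base is up and at $3,4$ if it is down. We obtain a minimizer with four consecutive toothless sites reading $\downarrow\uparrow\uparrow\downarrow$, flanked by up spins. For $\rho=(b,a,a,b)$ on these sites and zero elsewhere,

$$\tfrac12Q=(H-1)a^2-2ab+(2\Delta-H)b^2 .$$

This takes negative values if $(H-1)(2\Delta-H)<1$, a contradiction. The product never exceeds $(\Delta-\frac12)^2$. The comb is therefore a seed for all $0<H\le2\Delta$ when $\Delta<3/2$, and for $0<H\le1$ at every $\Delta$.

At higher fields take for $P$ the line $\mathbb Ze_1$, the plane $\mathbb Ze_1+\mathbb Ze_2$, or the whole lattice. These are regular graphs of degree $q=2$, $4$ and $z$. Let $U$ be the part of $P$ in a large box. Put $w=H/q$, and in any collinear configuration take $\rho=1$ on up spins and $\rho=w+\Delta$ on down spins. Distributing the diagonal terms of Eq. 5 over the edges, an edge inside $U$ contributes

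$$\uparrow\uparrow:\ 2(w-\Delta-1),\qquad\uparrow\downarrow:\ (w+\Delta)(\Delta^2-w^2-1),\qquad\downarrow\downarrow:\ -2(w+\Delta+1)(w+\Delta)^2 .$$

All three are negative when

$$q\sqrt{\Delta^2-1}<H<q(1+\Delta).\tag{7}$$

The edges leaving $U$ make bounded contributions and are a vanishing fraction of the total. So $Q<0$ for a large box, and we have a seed throughout Eq. 7.

The interval for $q=2$ overlaps $(0,2\Delta]$. For $\Delta<5/3$ one has $2\sqrt{\Delta^2-1}<1+\Delta$, so the intervals for $q=2,4,z$ overlap in turn. Hence for $\Delta<3/2$ there is a seed at every $0<H<H_{sat}$.

Theorem 2 needs two more seeds. For $q\Delta<H<q\Delta+1$ with $2\le q\le z$, add to the line $q-2$ further neighbors of each of the sites $0$ and $e_1$. Let $U$ consist of these two sites and their neighbors in $P$. An added site has one neighbor on the line and at most $q-2$ among the added sites, so all degrees are at most $q$. Every $f_j$ is then positive, and a collinear minimizer must be all up. But $\rho=1$ on $\{0,e_1\}$ gives $Q=2(H-q\Delta-1)<0$.

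For $H=\Delta$, add to the line the branches $\{e_2,2e_2\}$ and $\{e_1-e_2,e_1-2e_2\}$. Let $U$ consist of the branches and the line sites $|t|\le5$. The least collinear energy of a branch is $-2\Delta$ for either orientation of its base, and if the base is down it requires the inner spin to be up. As in Eq. 6, an optimal line has at most one parallel pair, which we may place away from the edge $\{0,e_1\}$. One base is then down, and the tip of its branch has $f=0$. On that branch $Q$ has a zero diagonal entry and a nonzero off-diagonal one, so it takes negative values.

It remains, for the statements of order, to show that a field with a seed is ordering. We begin by showing that a transverse moment spreads to its neighbors. Let $\kappa=1/[36(H+z\Delta)]$ and $0<\delta\le1$, and let $j,k$ be adjacent occupied sites. For $\beta$ large, depending on $\delta$, and whenever $r_j\ge\delta$,

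$$P(r_k<\kappa\delta\mid m_l,\ l\ne k)\le e^{-\beta\kappa\delta^2/4}.\tag{8}$$

To see this, put $a=\kappa\delta$. The conditional density of $m_k$ is proportional to $e^{\beta f_km_k}Z(r_k)$, where $Z$ is the XY partition function. By (a),

$$(\ln Z)'(r)=\beta\sum_{l\sim k}r_l\langle\cos(\phi_k-\phi_l)\rangle_{XY}\ge\beta\delta\,\lambda(\beta\delta r)\ge0 .$$

Once $\lambda(\beta\delta a)\ge1/2$, it follows that $Z(r')\ge e^{\beta\delta a/2}Z(r)$ for $r\le a$ and $2a\le r'\le3a$. Within one hemisphere, $m_k$ differs by at most $9a^2$ between this cap and this ring. Since $|f_k|\le H+z\Delta$, the factor $e^{\beta f_km_k}$ changes by at most $e^{\beta\delta a/4}$. The ring has the larger area, and Eq. 8 follows.

We next need LRO for an XY network. The argument is that of Garban and Spencer [16], which builds on Ref. [17] and was applied to subdivided lattices in Ref. [8]. We give the finite-volume form required here.

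Open the sites of $\Lambda_{2N}$ independently with probability $p$, with indicators $\eta_u$. Join open sc neighbors by chains of $\ell$ XY edges of coupling $K$. Let $C_{uv}=\langle\cos(\phi_u-\phi_v)\rangle$ in this network, taken as zero if $u$ or $v$ is closed. There is an absolute constant $p<1$ such that, for $K\ge K_0(\ell)$ and all $N$,

$$\mathbb E\,C_{uv}\ge\tfrac12\qquad(u\ne v\in\Lambda_N).\tag{9}$$

The proof uses a random path from $u$ to $v$. By symmetry assume $D=v_1-u_1=|v-u|_\infty$. Take independent copies $W,W'$ of the process (c), let $\tau=\min(t,D-t)$, and for $0\le t\le D$ set

$$y_t=u+\big(t,\ \lfloor t(v_2-u_2)/D\rfloor+W_\tau,\ \lfloor t(v_3-u_3)/D\rfloor+W'_\tau\big).$$

Join successive points by shortest paths and erase loops. This gives a path $\gamma\subset\Lambda_{2N}$.

Let $\tilde\gamma$ be an independent copy, and let $J$ count the times $t\ge0$ at which $|W_t-\tilde W_t|\le4$ and $|W'_t-\tilde W'_t|\le4$. A common vertex with first coordinate $u_1+t$ lies within sup-distance 2 of both $y_t$ and $\tilde y_t$. So the paths share at most $50J$ vertices. Given the second pair of processes and the past of the first, the expected number of further such times is at most $A=\sum_s(9Cs^{-\alpha})^2<\infty$. By Markov's inequality, each such time is followed by $2A$ or more others with conditional probability at most $1/2$. Thus $J$ has an exponential tail, and for an absolute constant $\theta>0$,

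$$\mathbb E\,e^{\theta|\gamma\cap\tilde\gamma|}\le2 ,$$

where $|\gamma\cap\tilde\gamma|$ counts common vertices.

Now put on the oriented chain edges independent angles $\omega$ with density proportional to $e^{K\cos\omega}$. Let $\omega(\gamma)$ be their signed sum along $\gamma$, and $|\gamma|$ the number of chains in $\gamma$. Define

$$\Psi=\mathbb E_\gamma\Big\{\lambda(K)^{-\ell|\gamma|}\,e^{i\omega(\gamma)}\prod_{y\in\gamma}\frac{\eta_y}{p}\Big\}.$$

Then $\mathbb E\Psi=1$. In the second moment only shared vertices and chains contribute, so

$$\mathbb E|\Psi|^2\le\mathbb E\big(p\,\lambda(K)^{2\ell}\big)^{-|\gamma\cap\tilde\gamma|}\le2$$

for $p=e^{-\theta/2}$ and $K$ large.

Fix $\eta$. In the integrals over $\omega$, substitute $\omega_{jk}\to\omega_{jk}+\phi_k-\phi_j$, which multiplies $\Psi$ by $e^{i(\phi_v-\phi_u)}$, and average over all $\phi$. With a common normalization this gives

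$$\mathbb E_\omega\Psi\propto\int d\omega\,Z_\omega\,\Psi\,\langle e^{i(\phi_v-\phi_u)}\rangle_\omega,\qquad\mathbb E_\omega|\Psi|\propto\int d\omega\,Z_\omega\,|\Psi| ,$$

where $Z_\omega$ and $\langle\cdot\rangle_\omega$ refer to the network with phase shifts $\omega$. By (b), $|\mathbb E_\omega\Psi|\le C_{uv}\,\mathbb E_\omega|\Psi|$. Averaging over $\eta$ and using the Cauchy–Schwarz inequality gives $1\le(2\,\mathbb EC_{uv}^2)^{1/2}$. Since $0\le C_{uv}\le1$, Eq. 9 follows.

We now find this network inside the diluted crystal. Fix a seed and $R$ with $U\subset\Lambda_{R-1}$. The excess energy is positive on the compact set of collinear configurations, and hence on $\{r_j\le\delta\text{ for all }j\in U\}$ for some $\delta>0$. Eq. 4 applies to the latter set.

Say that there is a *copy* at $s$ if the occupied sites of $s+\Lambda_R$ are those of $s+P$ and the surface of $s+\Lambda_{R+1}$ is fully occupied. Because $P$ is infinite and connected, every site of $s+U$ is then connected to that surface. For $x_c<x<1$, with positive probability there is a copy at 0 whose surface is joined to infinity by sc edges. By ergodicity, $\Lambda_n$ contains such a copy with probability tending to 1.

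For $u\in\mathbb Z^3$ let $D_u=4nu+\Lambda_{14n}$. Let $A_u$ be the event that (e) holds around $4nu$ and that $4nu+\Lambda_n$ contains a copy whose surface is joined by sc edges to the boundary of $D_u$. Let $s_u$ be the position of the first such copy in a fixed ordering. The event $A_u$ depends only on the dilution in $D_u$, and the boxes $D_u$ are disjoint for indices at sup-distance 8 or more. By (d), we may fix $n$ so that these events dominate independent variables $\eta'_u$ of density $\sqrt p$.

If $A_u$ and $A_v$ hold for sc neighbors $u,v$, both copies lie in $4nu+\Lambda_{5n}$ and are joined to the boundary of $4nu+\Lambda_{10n}$. Hence $s_u$ and $s_v$ are joined inside $D_u$ by an occupied path of fewer than $\ell=|\Lambda_{14n}|$ edges.

Take the largest $N$ with $D_u\subset\Lambda_L$ for all $u\in\Lambda_{2N}$, and fix the dilution. Call $u$ *bad* if $A_u$ holds and some site joined to $s_u$ inside $D_u$ has $r<\delta_1=\kappa^\ell\delta$. If $u$ is bad, then either all of $s_u+U$ has $r\le\delta$, or some edge $jk$ of $D_u$ has $r_j\ge\kappa^t\delta$ and $r_k<\kappa^{t+1}\delta$ for some $0\le t<\ell$. By Eqs. 4 and 8, the probability of this, given all $m$'s outside $D_u$, tends to zero uniformly as $\beta\to\infty$.

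For large $\beta$, (d) therefore shows that the indices which are not bad dominate independent variables $\eta''_u$ of density $\sqrt p$. The law of $\eta''$ is the same for every dilution. Taking the two couplings conditionally independent given the dilution, the products $\eta_u=\eta'_u\eta''_u$ are independent with density $p$.

Condition now on the dilution, the $m$'s and $\eta$. Open neighbors $u,v$ have $s_u$ and $s_v$ joined by a path whose XY couplings are all at least $\beta\delta_1^2$. No lattice edge belongs to more than $6\cdot8^3$ of these paths. Start from the network of Eq. 9 with $K=\beta\delta_1^2/(6\cdot8^3)$, and lay each chain along its path, contracting surplus edges. This only identifies vertices, which amounts to adding infinite couplings. Raising couplings further gives the actual XY model. By (a), the correlation of the angles at $s_u$ and $s_v$ is at least $C_{uv}$.

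The sites $s_u$ are distinct, and all other pairs contribute nonnegatively to Eq. 2. For all large $\beta$, then,

$$I\ge\liminf_{L\to\infty}\frac{\delta_1^2\,|\Lambda_N|(|\Lambda_N|-1)}{2\,|\Lambda_L|^2}=\frac{\delta_1^2}{2\,(8n)^6}>0 .$$

This proves every statement of order in both theorems.

The absence of order will be shown for each dilution separately. We use a local Ward identity and an inequality of Simon–Lieb type [18]. Integrating by parts with the rotation generator $m_j\partial_{X_j}-X_j\partial_{m_j}$ gives, for any bounded function $g$ of $f_j$,

$$\langle X_oX_j\,f_jg\rangle=\sum_{k\sim j}\langle X_oX_k\,m_jg\rangle+T\delta_{oj}\langle m_jg\rangle .\tag{10}$$

For the inequality, let $j\in U$ and $o\notin U$. Let $F$ be an event determined by the $m$'s, with probability at most $\pi_F$ given any spins outside $U$. Then

$$\langle X_oX_j\mathbf 1_F\rangle\le2\beta\pi_F\sum_{\langle kl\rangle:\ k\notin U,\ l\in U}G(o,k).\tag{11}$$

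Indeed, given all $|X_k|$, $Y_k$ and $m_k$, the signs of the $X_k$ form an Ising ferromagnet. Given the spins, open each edge independently with probability $(1-e^{-2\beta X_kX_l})_+\le2\beta|X_k|$. By the Edwards–Sokal coupling [19], the left side of Eq. 11 is the mean of $|X_oX_j|\mathbf 1_F\mathbf 1_{o\leftrightarrow j}$. A connection from $o$ to $j$ first enters $U$ through an open edge $kl$, with $o$ joined to $k$ outside $U$. Average over that edge and then over the spins in $U$. Its contribution is at most $2\beta\pi_F$ times the mean of $|X_oX_k|\mathbf 1_{o\leftrightarrow k}$, which is $G(o,k)$.

At high temperature take $U=\{j\}$ and $\pi_F=1$. Then $G(o,j)\le2\beta\sum_{k\sim j}G(o,k)$ for $j\ne o$, and iteration gives exponential decay for $T>2z$.

For $H\ge H_{sat}$ we have $f_j\ge z$. Eqs. 3 and 10 with $g=1$ give

$$zG(o,j)\le\sum_{k\sim j}G(o,k)+T\delta_{oj}.$$

This holds on the whole lattice if $G$ is extended by zero. Iteration bounds $G(o,j)$ by $T/z$ times the Green function of the simple random walk. That function tends to zero with distance in $d=3$, so $I=0$ at every $T$.

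At $H=0$, reversing $m$ on one sublattice gives a ferromagnet with couplings $(1,1,\Delta)$, to which the random-walk expansion [20] applies. Expand the Boltzmann factor in powers of $\beta$. The spherical average of a product of $2n$ spin components is $1/(2n+1)!!$ times the number of pairings that match equal components. The numerator of a two-point function is thus a sum of positive terms, each made of closed loops and one path from $o$ to $j$. The component being measured enters only through the path. A path of length $s$ has an extra factor $\Delta^s$ for $m$ as compared with $X$. Therefore $G(o,j)\le\Delta^{-\mathrm{dist}(o,j)}$ at every $T$. This completes the proof of Theorem 1.

We turn to the gaps of Theorem 2, where $H$ is at distance at least $(z+1)(z+2)$ from $\Delta\mathbb Z$. Let $U$ be the ball of radius $R$ about $j$ in the occupied graph. We claim that for large $R$, depending only on $z$ and $\Delta$, every minimizer has $|f_j|\ge z+2$.

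In a minimizer each spin $k\in U$ points along its local field, whose length we call $\mu_k$. Hence

$$|f_k|\,r_k\le\mu_kr_k\le\sum_{l\sim k}r_l .\tag{12}$$

The Hessian in the polar angles of adjacent spins $k,l\in U$ has diagonal entries $\mu_k,\mu_l$. Its off-diagonal entry is $\Delta r_kr_l-m_km_l\cos(\phi_k-\phi_l)$. Stability therefore requires $\Delta r_kr_l-1\le\sqrt{\mu_k\mu_l}$.

Let $b_t$ be the largest $r_kr_l$ over edges with both ends within distance $t$ of $j$. For $t\le R$, Eq. 12 gives $\mu_kr_k^2\le zb_{t+1}$ at both ends of the maximizing edge. It follows that

$$b_{t+1}\ge b_t(\Delta b_t-1)/z .$$

Put $b=(z+2)/\Delta$. If $b_2\ge b$, the sequence grows by at least the factor $1+1/z$ at each step and exceeds 1 for large $R$, which is impossible. So $b_2<b$.

If all neighbors of a site $k$ have $r^2<b$, their $m$'s are within $b$ of $\pm1$, and

$$|f_k|\ge(z+1)(z+2)-z\Delta b=z+2 .$$

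Suppose some neighbor $k$ of $j$ had $r_k^2\ge b$. Since $b_2<b$, all its neighbors would have $r_l<\sqrt b\le r_k$. Then $|f_k|\ge z+2$, whereas Eq. 12 gives $|f_k|\le z$. So all neighbors of $j$ have $r^2<b$, and the claim follows.

By Eq. 4, the event $F=\{|f_j|\le z+1\}$ has $\pi_F\le Ce^{-c\beta}$. The constants are uniform, since $U$ has finitely many possible shapes and surroundings. Apply Eq. 11 on $F$. On its complement apply Eqs. 10 and 3 with $g=\mathbf 1_{F^c}/f_j$. For $o\notin U$,

$$G(o,j)\le\frac1{z+1}\sum_{k\sim j}G(o,k)+2C\beta e^{-c\beta}\sum_{\langle kl\rangle:\ k\notin U,\ l\in U}G(o,k).$$

At low $T$ the coefficients sum to less than 1, and all sites on the right are within distance $R+1$ of $j$. Iteration gives exponential decay. If $\Delta\ge2(z+1)(z+2)$, this applies at $H=\Delta/2,\,3\Delta/2,\dots,(z-\frac12)\Delta$. These fields separate the $z+1$ sets of ordering fields found above, which completes the proof of Theorem 2.

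The measurements on $Mn_{0.35}Zn_{0.65}F_2$ [4] were made at a concentration and anisotropy covered by Theorem 1, and entirely below the spin-flop field of the pure crystal. In the model, each nonzero field in that range induces true AF LRO at low temperature. Because $I$ vanishes identically at high temperature, that order must end at a phase boundary.

The sublattice excess proposed in Ref. [4] is what makes the comb a seed, but a standard argument shows that it cannot give a Bragg peak without a transition. Suppose the Gibbs state is unique for almost every dilution. Then the conditional mean of an unrotated spin, given the spins outside a large box, is arbitrarily close on average to a function of the nearby dilution. The averaged correlation of distant spins therefore tends to a constant. This constant is the same for both sublattices, since a translation exchanges them, and so the staggered sum vanishes.

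These results do not establish that the intensity seen in Ref. [4] is transverse, although polarization analysis could decide this. They also do not address the longitudinal low-field boundary. The seeds are rare, so the temperatures at which order is proved are extremely low, as in other transitions smeared by rare regions [20]. Quantum fluctuations, which are absent from Eq. 1, may turn the most weakly coupled part of the phase into a Bose glass [21]. Within the classical model, no finite anisotropy protects the diluted crystal against an arbitrarily weak field. A small anisotropy makes the ordered range the whole interval from zero field to saturation.

&nbsp;

[1] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979); J. L. Cardy, Phys. Rev. B **29**, 505 (1984).

[2] J. Bricmont and A. Kupiainen, Phys. Rev. Lett. **59**, 1829 (1987); J. Ding and Z. Zhuang, arXiv:2110.04531.

[3] See W. Selke, M. Holtschneider, R. Leidl, S. Wessel and G. Bannasch, arXiv:0803.0067.

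[4] F. C. Montenegro, D. P. Belanger, Z. Slanič and J. A. Fernandez-Baca, arXiv:cond-mat/0009050.

[5] H. Weber and M. Vojta, arXiv:cond-mat/0606753.

[6] A. Aharony, Phys. Rev. B **18**, 3328 (1978).

[7] N. Crawford, Commun. Math. Phys. **328**, 203 (2014).

[8] P. Dario and C. Garban, arXiv:2311.16546.

[9] A. C. Yuan and N. Crawford, arXiv:2504.11532.

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[11] A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[12] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[13] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[14] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990); M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

[15] D. Contreras, S. Martineau and V. Tassion, arXiv:2107.06326, Proposition 1.3.

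[16] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[17] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[18] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); M. Aizenman and B. Simon, *ibid.* **77**, 137 (1980).

[19] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[20] T. Vojta, Phys. Rev. Lett. **90**, 107202 (2003), for smeared transitions; D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982), for the random-walk expansion.

[21] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
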